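# Certified Transfer-Matrix Renormalization of Quantum Spin Chains in Time Polynomial in the Inverse Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize the quantum transfer matrix of a reflection-positive spin chain so that the discarded singular values give rigorous upper and lower bounds on the free energy. If the thermal free energy is $O(T^2)$ and the finite-size energy is $O(1/N)$, as at a conformal critical point, the cost is polynomial in the inverse temperature and the inverse error. The same construction approximates the Gibbs state in trace norm. Both conditions are proved for the spin-1/2 Heisenberg antiferromagnet with arbitrary bond alternation. The previously proven costs grow exponentially with $1/T$.

---

The thermodynamics of an infinite quantum chain is encoded in the largest eigenvalue of its quantum transfer matrix [1]. Nishino [2] and Bursill, Xiang and Gehring [3] adapted the density matrix renormalization group (DMRG) [4] to such eigenvalue problems. Wang and Xiang [5] then based the truncation on an asymmetric reduced density matrix. With 80 states they reproduced the susceptibility of the Heisenberg chain to $10^{-3}$ at $T=0.01J$, but they had no upper bound on the truncation error.

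Algorithms with proven accuracy $\delta$ came later. For $N$ sites at inverse temperature $\beta$, Kuwahara, Alhambra and Anshu [6] obtained the running time $N\exp[\tilde O(\beta)+\tilde O(\sqrt{\beta\ln(N/\delta)})]$. For the infinite chain at fixed $\beta$, the cost can be made subpolynomial in $1/\delta$ [7]. Recently Kim and García-Pintos [8] reached $e^{O(\beta)}\mathrm{poly}(N,1/\delta)$ and asked whether the exponential dependence on $\beta$ can be avoided. Field theory suggests that polynomially many states suffice for critical chains [9], but it does not provide an algorithm with a controlled error.

In this paper we give a deterministic algorithm whose cost is polynomial in $\beta$ for a class of chains that includes the Heisenberg antiferromagnet. It is a version of the higher-order tensor renormalization group [10] in which neighboring tensors are mirror images, as in Ref. [11]. We measure its errors in the chessboard norms of reflection positivity [12]. Rigorous tensor renormalization has previously been carried out near high- and low-temperature fixed points [13], and doubling in both space and time has been used to prove spectral gaps [14]. Here no gap is needed. The main new step is a bound showing that each doubling increases the Frobenius norm of the renormalized tensor by at most a constant factor.

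We consider a ring of $N$ sites, $N$ even, with $D$ states per site. The Hamiltonian is $H=H_o+H_e$, where $H_o$ is the sum of a term $h_o$ over the odd bonds and $H_e$ is the sum of a term $h_e$ over the even bonds. Both terms are real symmetric, have norm at most 1, and take the reflection-positive form [12]

$$h=V\otimes1+1\otimes V-\sum_\mu A_\mu\otimes A_\mu \tag{1}$$

with real matrices $V=V^T$ and $A_\mu$. An example is the antiferromagnetic XXZ chain of any spin with anisotropy $\Delta\ge0$. Rotating every second spin by $\pi$ about the $y$ axis turns its bond term into $-S^xS^x-(iS^y)(iS^y)-\Delta S^zS^z$.

Let $Z(N,\beta)$ be the partition function, $E_N$ the ground-state energy, $e_0=\lim E_N/N$, and $f(T)$ the free energy per site of the infinite chain. Our second assumption is that, for some $\kappa\ge0$,

$$e_0-f(T)\le\kappa T^2\quad(T\le\tfrac14),\qquad Ne_0-E_N\le\kappa/N\quad(N\ge4). \tag{2}$$

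These are the scaling laws of conformal field theory [15], required only as inequalities.

Our result is the following. Let $\beta\ge4$ and $0<\delta\le\beta^{-2}$. Assume (1) and (2), and let the number of states kept satisfy

$$m\ge C_D\,(\delta^{-8}+\beta^{6\kappa}), \tag{3}$$

where $C_D$ depends only on $D$.

**(i)** In $O(m^{12}\ln(\beta/\delta))$ operations the algorithm returns an interval of width at most $6\delta$ that contains $f(1/\beta)$.

**(ii)** If $N\ge4$ is a power of two, it returns a positive semidefinite tensor network $\Gamma$ with

$$\|\Gamma-e^{-\beta H}\|_1\le(e^{5N\beta\delta}-1)\,Z(N,\beta).$$

For any product $O$ of single-site operators, $\mathrm{Tr}(O\Gamma)$ can be evaluated in $O(m^{12}[N+\ln(\beta/\delta)])$ operations.

The interval in (i) contains $f$ for every $m$, even if (2) fails. One can therefore double $m$ until the interval is narrow enough, without knowing $\kappa$. The energy, specific heat and zero-field susceptibility of the ring follow from $O(N^2)$ expectation values of the type in (ii), so they too are obtained in time polynomial in $N$, $\beta$ and the inverse error. We count arithmetic operations, and charge $O(n^3)$ for diagonalizing an $n\times n$ matrix.

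We begin with the symmetry of the network. Let $X$ be a real tensor with legs $l,r,u,d$. For even $x$ and $y$, cover a torus of $x$ columns and $y$ rows with copies of $X$. Neighbors are mirror images, so every bond joins two legs of the same name. A closed row is a matrix $\mathcal R_x$ from the $d$ legs to the $u$ legs, and a closed column is a matrix $\mathcal T_y$ from the $r$ legs to the $l$ legs. The value of the network is

$$Z_{x,y}(X)=\mathrm{Tr}(\mathcal R_x\mathcal R_x^T)^{y/2}=\mathrm{Tr}(\mathcal T_y\mathcal T_y^T)^{x/2}.$$

Writing $\|\cdot\|_p$ for the Schatten norm, we define

$$\|X\|_{x,y}=Z_{x,y}(X)^{1/xy}=\|\mathcal R_x\|_y^{1/x}=\|\mathcal T_y\|_x^{1/y}. \tag{4}$$

This quantity is nonincreasing in $x$ and $y$, and either of them may be taken to infinity.

A row $\mathcal R$ made of different tensors $X_1,\dots,X_x$ obeys the chessboard estimate

$$\|\mathcal R(X_1,\dots,X_x)\|_y\le\prod_i\|X_i\|_{x,y}. \tag{5}$$

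Indeed, the $y$th power of the left side is the trace of a product of the columns $\mathcal T_y(X_i)$, alternately transposed, and Hölder's inequality applies. Expanding $\mathcal R_x(X+Y)$ and using (5) shows that $\|\cdot\|_{x,y}$ satisfies the triangle inequality.

We denote by $X^{[w,h]}$ a block of $w$ columns and $h$ rows, with the open legs on each side combined into one leg. A block of width two is joined along $r$, and a block of height two along $d$. Mirror images of a block reproduce the original tiling, so

$$\|X^{[1,2]}\|_{x,y}=\|X\|_{x,2y}^2,\qquad\|X^{[2,2]}\|_{x,y}=\|X\|_{2x,2y}^4. \tag{6}$$

We write $|X|$ for the Frobenius norm. If no bond joins a tensor to itself, the Frobenius norm of a contraction is at most the product of the norms of its tensors. This follows from the Cauchy–Schwarz inequality by adding one tensor at a time.

The Trotter decomposition puts the chain into this form. Write $\beta=2^{K+2}t_0$ with $K$ an integer and $1\le t_0<2$. Let $\epsilon=2^{-J}t_0$, with the integer $J$ chosen so that $\delta/2<\epsilon\le\delta$.

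The matrices $\sum_\alpha G_\alpha\otimes G_\alpha$ with real $G_\alpha$ are those that are positive semidefinite when read from one site to the other. They form a closed cone which is stable under products and contains $e^{-tV}\otimes e^{-tV}$ and $1+t\sum_\mu A_\mu\otimes A_\mu$ for $t\ge0$. The Lie product formula therefore gives

$$e^{-\epsilon h_o}=\sum_\alpha G_\alpha\otimes G_\alpha,\qquad e^{-\epsilon h_e}=\sum_\alpha G'_\alpha\otimes G'_\alpha,$$

with at most $D^2$ terms each. The local tensor

$$W(l,r,u,d)=\langle u|G_rG'_l|d\rangle$$

has the row matrix $\mathcal R_N=e^{-\epsilon H_o}e^{-\epsilon H_e}$. With $n=\beta/\epsilon$ rows, $\Gamma_0=(\mathcal R_N\mathcal R_N^T)^{n/2}$ is the Trotter approximation to $e^{-\beta H}$.

To bound its error, note that $U(t)=e^{-tH_o}e^{-tH_e}$ solves $U'=-(H+Q)U$ with $Q=e^{-tH_o}H_ee^{tH_o}-H_e$. Each even bond meets only two odd bonds, so $\|Q\|_\infty\le\frac N2(e^{4t}-1)\le4N\epsilon$ for $t\le\epsilon$. The same holds with the two parts exchanged. Thus $\Gamma_0$ is a time-ordered exponential of $-(H+Q)$, and Hölder's inequality applied to its Dyson series gives

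$$\|\Gamma_0-e^{-\beta H}\|_1\le(e^{4N\beta\epsilon}-1)Z(N,\beta). \tag{7}$$

The Trotter approximation never lowers the partition function [16]. The argument applies to any even number $y$ of rows, so with $\beta'=y\epsilon$,

$$0\le\frac{\ln\|W\|_{N,y}}{\epsilon}-\frac{\ln Z(N,\beta')}{N\beta'}\le4\epsilon. \tag{8}$$

We now renormalize, starting from $Y_0=W$. In each of the first $J$ steps we form $C_s=Y_s^{[1,2]}$ and truncate its two horizontal legs. In each of the next $K$ steps we form $C_s=Y_s^{[2,2]}$ and truncate all four legs. The result of step $s$ is called $Y_{s+1}$.

To truncate a leg, we regard $C_s$ as a matrix from that leg to the other three and project onto its $m$ leading singular vectors. The projectors $P$ for the different legs are all computed from $C_s$.

The tensor $Y_s$ represents a space-time area $a_s$. This equals $2^s\epsilon$ for $s\le J$ and $4^{s-J}t_0$ for $s\ge J$. After $S=J+K$ steps, one tensor covers $2^K$ sites and a time $\beta/4$, so $a_S\le\beta^2/16$. The renormalized quantum transfer matrix $\mathcal T_4(Y_S)$ has dimension at most $m^4$, and its largest singular value gives $\|Y_S\|_{\infty,4}$. Each step, and this last diagonalization, takes $O(m^{12})$ operations.

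The truncation error is bounded as follows. Let $F_s=|C_s|$, and let $\theta$ be the largest discarded singular value of a given leg, so that $\theta\le F_s/\sqrt m$. Removing the projectors one at a time writes $C_s-Y_{s+1}$ as a sum with one term $E$ for each truncated leg. This term carries $1-P$ on that leg and possibly projectors on other legs. Hence $|E|\le F_s$, and $E$ has operator norm at most $\theta$ as a matrix from the distinguished leg.

Two copies of $E$ joined along that leg have Frobenius norm at most $\theta F_s$. These bonds divide the torus into pairs, and for $x,y\ge4$ no other bond joins a pair to itself. Therefore $Z_{x,y}(E)\le(\theta F_s)^{xy/2}$, and

$$\|C_s-Y_{s+1}\|_{x,y}\le\eta_s\equiv\sum_{\rm legs}\sqrt{\theta F_s}\qquad(x,y\ge4). \tag{9}$$

Each leg contributes at most $F_sm^{-1/4}$ to $\eta_s$.

The numbers $\eta_s$ are available during the calculation. Set $z_S^\pm=\|Y_S\|_{\infty,4}$ and iterate backwards,

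$$z_s^\pm=\left[\max(z_{s+1}^\pm\pm\eta_s,0)\right]^{a_s/a_{s+1}}.$$

By (6), (9) and the triangle inequality, $z_0^-\le\|W\|_{\infty,n}\le z_0^+$. Equation (8) then gives the certified interval

$$-\epsilon^{-1}\ln z_0^+\le f(1/\beta)\le-\epsilon^{-1}\ln z_0^-+4\epsilon. \tag{10}$$

Assumption (2) has not been used so far.

It remains to show that this interval is narrow, which requires control of $F_s$. The squared Frobenius norm of a block is obtained by gluing it to its mirror image along all open legs. Gluing the vertical legs produces a cylinder of circumference $2h$. Gluing the horizontal legs closes both ends with the vector $|I\rangle$ that identifies leg $j$ with leg $2h+1-j$. For even $w$ this gives

$$|X^{[w,h]}|^2=\langle I|(\mathcal T_{2h}\mathcal T_{2h}^T)^{w/2}|I\rangle. \tag{11}$$

Since $\mathcal T_{2h}\mathcal T_{2h}^T$ is positive semidefinite, adding two columns multiplies the Frobenius norm by at most $\|\mathcal T_{2h}\|_\infty=\|X\|_{\infty,2h}^{2h}$. The same argument applies to rows. Passing from a $2\times2$ block to a $4\times2$ block and then to a $4\times4$ block, we find

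$$|X^{[4,4]}|\le\|X\|_{\infty,4}^4\,\|X\|_{8,\infty}^8\,|X^{[2,2]}|. \tag{12}$$

The first factor measures the free energy of the infinite chain, and the second the ground-state energy of a finite ring. These are the two quantities bounded in (2).

Truncation changes (12) only slightly. For $s\ge J$, the block $Y_{s+1}^{[2,2]}$ consists of four copies of $C_s$ with projectors on the outer legs and on the four inner bonds. Dropping the outer projectors cannot lower its Frobenius norm. Dropping an inner one changes the block by a network with $1-P$ on that bond, whose norm is at most $(\theta F_s)F_s^2$. With all projectors dropped, the block is $Y_s^{[4,4]}$. Hence

$$F_{s+1}\le\|Y_s\|_{\infty,4}^4\,\|Y_s\|_{8,\infty}^8\,F_s+4F_s^4/\sqrt m\qquad(J\le s<S), \tag{13}$$

where we also define $F_S=|Y_S^{[2,2]}|$.

For the rest of the analysis we shift the energy so that $e_0=0$. This multiplies $W$ by $e^{\epsilon e_0}\le e^\epsilon$. It rescales the later tensors but changes neither the projectors nor the width of (10).

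The first $J$ steps need a separate bound. Regard $Y$ as a family of matrices $Y_{lr}$ acting on the vertical legs, and let $\sigma(Y)^2$ be the larger of the operator norms of $\sum Y_{lr}Y_{lr}^T$ and $\sum Y_{lr}^TY_{lr}$. Then $\sigma(Y^{[1,2]})\le\sigma(Y)^2$, and projecting a horizontal leg cannot increase $\sigma$.

The matrix $\sum G_\alpha G_\alpha^T$ is the image under $e^{-\epsilon h_o}$ of the vectorized identity, a vector of length $\sqrt D$. Its norm is therefore at most $1+\sqrt D(e^\epsilon-1)\le e^{\sqrt D\epsilon}$. The same bound holds for $\sum G_\alpha^TG_\alpha$ and for $G'$. Including the energy shift, $\sigma(W)\le e^{(\sqrt D+1)\epsilon}$. These steps cover a time $t_0<2$, and $|Y|\le\sqrt D\,\sigma(Y)$, so

$$F_s\le F_I\equiv\sqrt D\,e^{2\sqrt D+2}\quad(s<J),\qquad F_J\le F_I^4. \tag{14}$$

Put $F_*=e^3F_I^4\beta^{3\kappa/4}$. For a suitable $C_D$, condition (3) and Young's inequality imply

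$$m\ge\max\left\{(16F_I/\delta^2)^4,\ (6F_*/\delta)^4,\ 16\beta^2F_*^6\right\}. \tag{15}$$

Consider a torus of length $N$ and duration $\beta'$ that is tiled by $x\times y$ copies of $Y_s$, with $x,y\ge4$. One of its sides may be infinite. Define

$$\nu_s(N,\beta')=a_s^{-1}\ln\|Y_s\|_{x,y}.$$

Equation (8), the monotonicity of (4) and $f\le e_0=0$ give $\nu_0\ge0$. Equations (2) and (8) give, for $\beta'\ge4$,

$$\nu_0(\infty,\beta')\le\kappa/\beta'^2+4\delta,\qquad\nu_0(N,\infty)\le\kappa/N^2+4\delta. \tag{16}$$

We prove by induction on $s$ that $|\nu_s-\nu_0|\le\delta$ on all these tori and that $F_s\le F_*$.

Suppose both statements hold up to step $s$. By (6), $\|C_s\|_{x,y}=e^{a_{s+1}\nu_s}\ge e^{-1/16}$, while (15) gives $\eta_s\le1/4$. Equation (9) then implies $|\nu_{s+1}-\nu_s|\le2\eta_s/a_{s+1}$. The areas grow geometrically, so (14) and (15) give

$$\sum_{j\le s}\frac{2\eta_j}{a_{j+1}}\le\frac{4F_I}{\epsilon\,m^{1/4}}+\frac{8F_*}{3m^{1/4}}\le\delta. \tag{17}$$

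This proves the first statement at step $s+1$.

For $s<J$ the second statement follows from (14). For $s=J+k$, the tensor $Y_s$ covers $2^k$ sites and a time $2^kt_0$. The induction hypothesis and (16) give

$$\|Y_s\|_{\infty,4}^4\le e^{\kappa/(4t_0)+20a_s\delta},\qquad\|Y_s\|_{8,\infty}^8\le e^{\kappa t_0/8+40a_s\delta}.$$

By (15), the last term of (13) is at most $F_s/\beta$. Since $1\le t_0<2$, we obtain

$$F_{s+1}\le(1+1/\beta)\,e^{\kappa/2+60a_s\delta}F_s. \tag{18}$$

There are at most $K\le\log_2\beta$ such steps, and $60\delta\sum_{J\le s<S}a_s\le20\delta a_S\le5/4$. Iterating (18) from (14) gives $F_{s+1}\le e^{9/4}F_I^4e^{\kappa K/2}\le F_*$, which completes the induction.

The backward recursion is controlled by the same sum. It starts from $a_S^{-1}\ln z_S^\pm=\nu_S\ge-\delta$. As long as $a_s^{-1}\ln z_s^\pm\ge-2\delta$, we have $z_s^\pm\ge e^{-1/8}$, and the next step changes this quantity by at most $2\eta_{s-1}/a_s$. By (17) the total change is at most $\delta$, so the condition persists. The interval (10) thus has width at most $2\delta+4\epsilon\le6\delta$, which proves (i).

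For (ii), we stop when the torus of size $N\times\beta$ has been reduced to four rows or four columns. Let $\Gamma_s=(\mathcal R\mathcal R^T)^{y/2}$ be built from $Y_s$ and embedded in the physical Hilbert space by the isometries of the earlier truncations. Blocking leaves this operator unchanged.

Now substitute $Y_{s+1}=C_s+(Y_{s+1}-C_s)$ in each of the $xy=N\beta/a_{s+1}$ cells and expand. Hölder's inequality for the rows, together with (5), gives

$$\|\Gamma_{s+1}-\Gamma_s\|_1\le(\|C_s\|_{x,y}+\eta_s)^{xy}-\|C_s\|_{x,y}^{xy}\le\left(e^{2N\beta\eta_s/a_{s+1}}-1\right)\mathrm{Tr}\,\Gamma_s.$$

Combining this with (7) and (17) yields the stated trace-norm bound. A product operator is carried through the isometries to a product of matrices of size at most $m$. The remaining network is contracted with matrices of dimension at most $m^4$, by repeated squaring if there are more than four rows. This proves (ii).

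We next turn to specific models. For the spin-1/2 XY chain, the free-fermion solution [17] gives $E_N=-1/\sin(\pi/N)$ and

$$e_0-f=\frac T{2\pi}\int_0^{2\pi}\ln(1+e^{-|\cos k|/T})\,dk\le\frac{\pi^2T^2}{12},$$

so (2) holds with $\kappa=1$. For $0<\Delta<1$, the Bethe ansatz gives the asymptotic forms $\pi T^2/6v$ and $\pi v/6N$, where $v$ is the spin-wave velocity [18]. We take these from the literature and do not rederive them.

For the isotropic chain, (2) can be proved without integrability and with any bond alternation. Let

$$H=\sum_{i\ \rm odd}\mathbf S_i\cdot\mathbf S_{i+1}+g\sum_{i\ \rm even}\mathbf S_i\cdot\mathbf S_{i+1},\qquad0\le g\le1. \tag{19}$$

In the loop representation [19], $Z(N,\beta)$ is, up to a factor $e^{{\rm const}\,N\beta}$, the average of $2^{\#\rm loops}$ over Poisson points of rate $1/2$ on the odd bonds and $g/2$ on the even bonds. Draw an imaginary-time circle through each odd bond. A point on an odd bond cuts this circle, and a point on an even bond is a bridge between two circles.

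The loops are the boundaries of the resulting $k$ clusters. By Euler's formula their number is $2k+\#{\rm bridges}-\#{\rm cuts}$, reduced by 2 if a cluster has a handle. Up to another factor $e^{{\rm const}\,N\beta}$, $Z$ therefore lies between $\Xi/4$ and $\Xi$. Here $\Xi$ is the average of $4^k$ with cut rate $1/4$ and bridge rate $g$.

This is the quantum random-cluster model with cluster weight 4. It satisfies the FKG inequality and the domain Markov property, and it is monotone in $g$, in the boundary conditions and in the domain [20]. At $g=1$ it is self-dual, and Duminil-Copin, Li and Manolescu proved the strong Russo–Seymour–Welsh property (Theorem 1.5 and Sec. 5 of Ref. [21]). This states that the probability of crossing a rectangle of fixed aspect ratio is bounded away from 0 and 1, uniformly in its size and in boundary conditions imposed at a proportional distance. By monotonicity, the lower bounds for dual crossings hold for all $g\le1$.

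Take a large torus with $N=\beta$ or $N=2\beta$, and a double cover of it in either direction. We use the standard decoupling argument [22] across a seam. If $N$ is doubled, let $\mathcal A$ be the event that one given even bond has no bridge. If $\beta$ is doubled, let $\mathcal A$ be the event that the time interval $[0,1]$ contains no bridge and contains a cut on every circle.

In both cases $\mathcal A$ is decreasing and opens the torus into a cylinder. Its two lifts $\mathcal A_1,\mathcal A_2$ split the cover into two copies of that cylinder. With primes referring to the cover,

$$\Xi'\,\mathbb P'(\mathcal A_1\cap\mathcal A_2)=[\Xi\,\mathbb P(\mathcal A)]^2. \tag{20}$$

Let $\mathbb P^0$ be the measure with free boundary conditions on a band centered on the seam and covering half of the torus. Comparison of boundary conditions on the two lifted bands gives $\mathbb P'(\mathcal A_1\cap\mathcal A_2)\le\mathbb P^0(\mathcal A)^2$.

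Conversely, dual crossings of a bounded number of rectangles can be combined by the FKG inequality. So with probability at least some absolute $c>0$, the band contains a noncontractible dual circuit on each side of the seam. On this event, the clusters that reach outside the band do not touch the seam. Conditioned on those clusters, the remainder has the free measure on a subset of the band, under which $\mathcal A$ has probability at least $\mathbb P^0(\mathcal A)$. Thus $\mathbb P(\mathcal A)\ge c\,\mathbb P^0(\mathcal A)$, and (20) gives $\Xi'\ge c^2\Xi^2$.

Doubling first $N$ and then $\beta$ shows that $\varphi(N)=\ln Z(N,N)+N^2e_0$ obeys

$$\varphi(2N)\ge4\varphi(N)-c_1$$

for all large even $N$, with $c_1$ independent of $g$. Iteration gives $\varphi(2^jN)-c_1/3\ge4^j[\varphi(N)-c_1/3]$. Since $\varphi(N)/N^2\to0$, we must have $\varphi(N)\le c_1/3$. The finitely many small $N$ are bounded trivially, so $\varphi\le c_2$ for an absolute constant $c_2$.

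The inequality $Z(N,N)\ge e^{-NE_N}$ now gives $Ne_0-E_N\le c_2/N$. Moreover, $N^{-1}\ln Z(N,\beta)$ is nonincreasing in $N$, by (4) and (8) with $\epsilon\to0$. Hence $e_0-f(1/N)\le c_2/N^2$. As $f$ decreases with $T$, (2) follows with $\kappa=4c_2$. Results (i) and (ii) therefore hold unconditionally for the chain (19), uniformly in $g$ and including the gapless point $g=1$.

For comparison with Ref. [5], our estimates also bound the spectrum of the asymmetric density matrix $\rho_s=\mathrm{Tr}_{\rm env}|\psi^R\rangle\langle\psi^L|$, whose entropy was studied in Ref. [23]. We take the exact dominant eigenvectors at Trotter number $M=n/2$, with system and environment of equal size.

The transfer matrix of Ref. [5] is a product of two layers of plaquettes, $\mathcal T_o\mathcal T_e$. Here $\mathcal T_e=\Lambda^T\Lambda$, where $\Lambda$ maps the spins of each even plaquette to its two $l$ legs, and $\mathcal T_n\mathcal T_n^T=\Lambda\mathcal T_o\Lambda^T$. Let $\Psi$ be a normalized dominant eigenvector of the latter matrix, with eigenvalue $\lambda$. Then $\psi^L=\Lambda^T\Psi$, $\psi^R=\mathcal T_o\psi^L/\lambda$ and $\Lambda\psi^R=\Psi$.

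Label the layers so that the two cuts between system and environment pass through odd plaquettes. Then $\Lambda=\Lambda_{\rm sys}\otimes\Lambda_{\rm env}$. Regarding the vectors as matrices between the two halves, we have $\rho_s=\psi^R\Lambda_{\rm env}^T\Psi^T\Lambda_{\rm sys}$. This has the same nonzero eigenvalues $\omega_i$ as $\Psi\Psi^T$, so they are real and positive.

Now $(\mathcal T_n\mathcal T_n^T)^{w/2}=\sum_LL\otimes L$, where $L$ runs over the matrices obtained by fixing the vertical legs of $W^{[w,M]}$. Choose an orthogonal matrix $\Omega$ with $\mathrm{Tr}\,\Omega^T\Psi=\sum_i\sqrt{\omega_i}$. Then

$$\lambda^{w/2}\Big(\sum_i\sqrt{\omega_i}\Big)^2\le\sum_L\mathrm{Tr}(\Omega^TL\Omega L^T)\le|W^{[w,M]}|^2.$$

With $e_0=0$ we have $\lambda\ge1$. For $w=2^{K+1}$, the right side is $F_S^2\le F_*^2$, evaluated without truncation. Thus the eigenvalues in decreasing order satisfy $\omega_i\le F_*^2/i^2$, and for every $m$ the discarded weight obeys

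$$\sum_{i>m}\omega_i\le\frac{F_*^2}m=O\!\left(\frac{\beta^{3\kappa/2}}m\right). \tag{21}$$

This bounds the exact density matrix. It does not prove convergence of the iteration used in Ref. [5].

Our results have several limitations. Condition (1) excludes the Heisenberg ferromagnet and the Heisenberg antiferromagnet in a uniform field. The exponents in (3) are large and have not been optimized, and we report no numerical calculation. At fixed temperature, Refs. [6–8] have a better dependence on the accuracy. The gain is at $\beta\gg\ln(N/\delta)$, where their bounds are superpolynomial.

In conclusion, the quantum transfer matrix of a reflection-positive chain can be renormalized with a rigorous, computable error bar. Under the scaling conditions (2), the free energy and the Gibbs state are obtained in time polynomial in $\beta$, in place of the previous $e^{O(\beta)}$. This holds without further assumptions for the XY chain and for the spin-1/2 Heisenberg antiferromagnet with any bond alternation.

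---

[1] H. Betsuyaku, Phys. Rev. Lett. **53**, 629 (1984); M. Suzuki, Phys. Rev. B **31**, 2957 (1985).

[2] T. Nishino, J. Phys. Soc. Jpn. **64**, 3598 (1995).

[3] R. J. Bursill, T. Xiang and G. A. Gehring, J. Phys.: Condens. Matter **8**, L583 (1996).

[4] S. R. White, Phys. Rev. Lett. **69**, 2863 (1992).

[5] X. Wang and T. Xiang, Phys. Rev. B **56**, 5061 (1997).

[6] T. Kuwahara, Á. M. Alhambra and A. Anshu, Phys. Rev. X **11**, 011047 (2021).

[7] H. Fawzi, O. Fawzi and S. O. Scalet, arXiv:2209.14989; S. O. Scalet, J. Math. Phys. **65**, 081901 (2024).

[8] L. Kim and L. P. García-Pintos, arXiv:2612.29316.

[9] T. Barthel, arXiv:1708.09349.

[10] Z. Y. Xie, J. Chen, M. P. Qin, J. W. Zhu, L. P. Yang and T. Xiang, Phys. Rev. B **86**, 045139 (2012).

[11] X. Lyu and N. Kawashima, arXiv:2412.13758.

[12] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

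[13] T. Kennedy and S. Rychkov, arXiv:2107.11464 and arXiv:2210.06669; N. Ebel, T. Kennedy and S. Rychkov, arXiv:2506.03247.

[14] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); S. Lu, arXiv:2611.11049.

[15] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, *ibid.* **56**, 746 (1986).

[16] H. Araki, Lett. Math. Phys. **19**, 167 (1990). We use $\mathrm{Tr}\,e^{A+B}\le\mathrm{Tr}(e^{A/M}e^{B/M})^M$ for Hermitian $A,B$ and positive integers $M$.

[17] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[18] M. Takahashi, Prog. Theor. Phys. **50**, 1519 (1973); C. J. Hamer, J. Phys. A **19**, 3335 (1986).

[19] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[20] J. E. Björnberg, *Graphical representations of Ising and Potts models*, Ph.D. thesis (2009).

[21] H. Duminil-Copin, J.-H. Li and I. Manolescu, Electron. J. Probab. **23**, 96 (2018), arXiv:1711.02338.

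[22] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. **349**, 47 (2017).

[23] J. Sirker, arXiv:1206.4829.
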